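# A short proof that the local dimensions on the essential class form an interval

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hare, Hare and Ng proved, under a "positive row" hypothesis, that the local dimensions of a self-similar measure $\mu$ of finite type at its truly essential points form a closed interval, in which the values at positive periodic points are dense. We give a short, self-contained proof. It replaces the analysis of matrix products by one scalar estimate: for a fixed interval $U$, every net interval $\Delta$ contains a copy of $\mu|_U$ with weight $\mu(\Delta)$, up to a uniform constant. The same argument works under the weak separation condition in $\mathbb R^d$.

## 1. Introduction

Let $S_j(x)=\rho x+d_j$, where $0<\rho<1$ and $0=d_0<\dots<d_m=1-\rho$. Let $p_j>0$ be probabilities, and put $p_*=\min p_j$. The self-similar measure $\mu=\sum p_j\,\mu\circ S_j^{-1}$ has no atoms. Its support is the attractor $K$, whose convex hull is $Q=[0,1]$.

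We assume *finite type*: the numbers $\rho^{-n}(S_\sigma(0)-S_\tau(0))$, for words $\sigma,\tau$ of any common length $n$, take only a finite set $F$ of values in $[-1,1]$.

Write $\underline d(x)$ and $\overline d(x)$ for the lower and upper limits of $\log\mu(B(x,r))/\log r$ as $r\to0$. The other terms in the theorem are recalled in Section 2.

**Theorem A.** *There are real numbers $\alpha_-\le\alpha_+$ with the following properties.*

* **(a)** *Every truly essential point satisfies $\alpha_-\le\underline d(x)\le\overline d(x)\le\alpha_+$.*
* **(b)** *If $\alpha_-\le\alpha\le\beta\le\alpha_+$, then some interior essential point has $\underline d(x)=\alpha$ and $\overline d(x)=\beta$.*
* **(c)** *The local dimensions at interior essential periodic points are dense in $[\alpha_-,\alpha_+]$. If the positive row property holds, so are those at interior essential, positive, periodic points.*
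* **(d)** *Let $s=\dim_HK$. The points of $K$ that are not truly essential lie in a closed set that is null for $\mu$ and for $H^s$. Moreover, $s\in[\alpha_-,\alpha_+]$.*

By (a) and (b), the sets of local, lower local and upper local dimensions all equal $[\alpha_-,\alpha_+]$, whether taken over truly essential or interior essential points. Under the positive row property, (c) identifies the endpoints as the infimum and supremum over interior essential, positive, periodic points. This is the main theorem of Hare, Hare and Ng [HHN, Theorems 3.12–3.14 and Corollary 3.15]. Parts (b) and (d) also give their Proposition 3.6 and Theorem 3.18.

### Previous proofs

The proof in [HHN] expresses masses as norms of matrix products and local dimensions at periodic points through spectral radii. It then makes three approximation arguments. It relies on Hare, Hare and Matthews [HHM] for the existence of positive paths and for the main concatenation argument.

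Earlier, Feng [F2] (finite type) and Feng and Lau [FL] (weak separation) proved the multifractal formalism for suitable restrictions of $\mu$, using matrix products and thermodynamic formalism. This gives an interval of local dimensions for those restrictions.

Rutar [R] combined [FL] with a transition graph to obtain the interval at interior essential points. He also proved density of the periodic values. His results hold under weak separation on the line and do not need the positive row property. Hare and Rutar [HR] gave a proof through Lyapunov exponents of irreducible matrix product systems, which also treats non-essential loop classes. Feng [F3] has a matrix-free Moran construction under a weaker separation condition, but it covers only the part of the spectrum corresponding to $q\ge0$.

### What is new

The contribution is the proof. Lemma 2 shows, directly from self-similarity, that certain compositions of the $S_j$ multiply the mass of *every* subset of a fixed interval by nearly the same number. Such maps can be composed freely, so (b) and (c) reduce to averaging real numbers.

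There are no matrix norms, spectral radii, irreducibility arguments or connecting paths, and boundary points need no separate treatment. Matrices appear only to define the word "positive" in (c). The only outside result used for (a)–(c) is Fekete's subadditive lemma. Part (d) uses three standard facts about Hausdorff measure, stated in Step 6.

Several ingredients are borrowed. Net intervals are due to Feng [F1]. Choosing a region with the most neighbours is an idea going back to Schief [S] and used in this setting in [FL] and [R]; compare also [F2, Lemma 6.4]. Lemma 2 is in the spirit of the quasi-product property that [FL] derives from matrices. Slow concatenation of blocks is standard.

## 2. Definitions

Let $W_n$ be the set of distinct maps $S_\sigma$ with $|\sigma|=n$, and let $W=\bigcup_{n\ge0}W_n$. For $f\in W_n$ put $|f|=n$ and $P(f)=\sum_{S_\sigma=f}p_\sigma$. We call $fQ$ a *cylinder* of level $n$. An open set meeting $K$ contains cylinders of every sufficiently large level.

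Throughout, $E$ denotes a Borel set. Since $\mu=\sum_{f\in W_n}P(f)\,\mu\circ f^{-1}$, we have
$$
\mu(fE)\ge P(f)\mu(E),\qquad\text{and in particular}\qquad P(f)\le\mu(fQ). \tag{1}
$$

**Net intervals.** The *division points* of level $n$ are the endpoints of the cylinders of level $n$. They remain division points at all later levels. A *net interval* of level $n$ is a closed interval between consecutive division points whose interior meets $K$. We regard the level as part of its data.

Net intervals have positive mass. Those of each level cover $K$, since $K$ has no isolated points. The *descendants* of a net interval are the net intervals of later levels contained in it, and its *children* are those of the next level.

The *neighbours* of a net interval $\Delta$ of level $n$ are the maps in
$$\mathcal N(\Delta)=\{g\in W_n:\Delta\subset gQ\}.$$
No other cylinder of level $n$ meets the interior $\Delta^\circ$. Hence
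$$
\mu(E)=\sum_{g\in\mathcal N(\Delta)}P(g)\,\mu(g^{-1}E)\qquad(E\subset\Delta). \tag{2}
$$

The *type* of $\Delta$ is the set of intervals $\{g^{-1}\Delta:g\in\mathcal N(\Delta)\}$. This is the same information as the reduced characteristic vector of [HHN]. We need two elementary facts.

**(T1)** *There are finitely many types. In particular, net intervals of level $n$ have length between $c\rho^n$ and $\rho^n$, for a constant $c>0$.*

Indeed, each endpoint of $g^{-1}\Delta$ is a point $g^{-1}h(0)$ or $g^{-1}h(1)$ of $Q$, with $h\in W_n$. So it lies in $F\cup(F+1)$.

**(T2)** *Suppose $\Delta$ and $\Delta'$ have the same type, and let $t$ be the increasing affine map taking $\Delta$ onto $\Delta'$. Then $t$ matches their descendants, preserving types and relative levels. Also $\mu(tE)\asymp\mu(E)$ for $E\subset\Delta$, with constants depending on $\Delta$ and $\Delta'$.*

Indeed, $\mathcal N(\Delta')=t\,\mathcal N(\Delta)$. Every later cylinder meeting $\Delta^\circ$ has the form $ghQ$ with $g\in\mathcal N(\Delta)$ and $h\in W$, and likewise for $\Delta'$. Thus $t$ matches these cylinders, and it matches $K\cap\Delta^\circ$ with $K\cap(\Delta')^\circ$. This gives the first assertion. The second follows by comparing (2) term by term.

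**Essential points.** A net interval $\Delta$ is *essential* if each of its descendants has a descendant of the same type as $\Delta$. A point $x\in K$ is *truly essential* if, at some level, all net intervals containing $x$ are essential. It is *interior essential* if, in addition, it is not an endpoint of any net interval.

The *characteristic vector* of [HHN] is the type together with an index that numbers siblings from left to right. The index does not affect these sets of points. An interval that is essential in the indexed sense is essential in ours, and the children of one that is essential in ours are essential in the indexed sense.

**Periodicity and positivity.** An interior essential point is *periodic* if the characteristic vectors of the net intervals containing it form an eventually periodic sequence.

The transition matrix from $\Delta$ to a child $\Delta'$ is indexed by $\mathcal N(\Delta)\times\mathcal N(\Delta')$. Its $(g,g')$ entry is $p_j$ if $g'=gS_j$, and is $0$ otherwise. So in a product along a chain of descendants, the $(g,g')$ entry is positive exactly when $g'$ *extends* $g$, meaning $g'\in gW$. The two matrix notions of [HHN] therefore read as follows.

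* A periodic point is *positive* if, for some period running from $\Delta$ to $\Delta'$, every neighbour of $\Delta'$ extends every neighbour of $\Delta$.
* The *positive row property* says that if $\Delta'$ is a child of an essential interval $\Delta$, then each neighbour of $\Delta$ is extended by some neighbour of $\Delta'$. By induction, the same then holds for every descendant $\Delta'$.

## 3. The key estimate

Let $N$ be the largest number of neighbours of a net interval. Among the net intervals with $N$ neighbours, choose one, $U$, with the least normalized length $\rho^{-\mathrm{level}}\cdot\mathrm{length}$. This is possible by (T1).

**Lemma 1.** *For every $f\in W$, the interval $fU$ is a net interval of the same type as $U$, with $\mathcal N(fU)=f\mathcal N(U)$. Moreover, with $C_0=\max_{u\in\mathcal N(U)}P(u)^{-1}$,*
$$
P(f)\,\mu(E)\le\mu(fE)\le C_0\,\mu(fQ)\,\mu(E)\qquad(E\subset U). \tag{3}
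$$

*Proof.* Let $q$ be the level of $U$. The interval $fU$ has positive mass, and its endpoints are division points of level $q+|f|$. So it contains a net interval $\Delta$ of that level. The $N$ maps $fu$, for $u\in\mathcal N(U)$, are neighbours of $\Delta$. By maximality there are no others, and by minimality $\Delta=fU$.

The lower bound in (3) is (1). For the upper bound, note that $P(fu)\le\mu(fuQ)\le\mu(fQ)$. Applying (2) to $fU$ and then to $U$ gives
$$
\mu(fE)=\sum_uP(fu)\,\mu(u^{-1}E)\le\mu(fQ)\sum_u\mu(u^{-1}E)\le C_0\,\mu(fQ)\,\mu(E).\qquad\square
$$

Replacing $U$ by some $fU$, we may assume that $U\subset(0,1)$.

Every net interval contains small cylinders, so it has a descendant of the form $fU$. It follows that *each $fU$ is essential, and every essential interval has the type of a descendant of $U$.*

The two bounds in (3) are comparable when $P(f)$ is comparable to $\mu(fQ)$. The pigeonhole principle supplies such maps inside every net interval.

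**Lemma 2.** *There are constants $L$ and $C$ such that, for every net interval $\Delta$ of any level $n$, some $f\in W_{n+L}$ satisfies $fQ\subset\Delta^\circ$ and*
$$
C^{-1}\mu(\Delta)\,\mu(E)\le\mu(fE)\le C\,\mu(\Delta)\,\mu(E)\qquad(E\subset U). \tag{4}
$$

*Proof.* By (2), some neighbour $g$ has $P(g)\mu(g^{-1}\Delta)\ge\mu(\Delta)/N$. Then $P(g)\ge\mu(\Delta)/N$, and the interior of $g^{-1}\Delta$ meets $K$. That interior therefore contains a cylinder $hQ$. By (T1), only finitely many intervals $g^{-1}\Delta$ occur, so we may take $h$ of a fixed level $L$.

Put $f=gh$. Then $fQ\subset\Delta^\circ$, so (3) gives the upper bound. Two applications of (1) give
$$\mu(fE)\ge P(g)P(h)\,\mu(E)\ge N^{-1}p_*^L\,\mu(\Delta)\,\mu(E).\qquad\square$$

## 4. Proof of Theorem A

With $J$ ranging over the descendants of $U$ of level $n$, define
$$
\alpha_-=\liminf_{n\to\infty}\,\min_J\frac{\log\mu(J)}{n\log\rho},\qquad
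\alpha_+=\limsup_{n\to\infty}\,\max_J\frac{\log\mu(J)}{n\log\rho}.
$$
These are finite: $J$ contains a cylinder of level $n+L$, so $p_*^{n+L}\le\mu(J)\le1$.

### Step 1. Proof of (a)

Let $x$ be truly essential. Fix a level at which the one or two net intervals containing $x$ are essential. For large $n$, every net interval $J$ of level $n$ that meets $B(x,\rho^n)$ descends from one of them.

By (T2), $\mu(J)$ is comparable to the mass of a descendant of $U$ of level $n+O(1)$, with constants depending only on $x$. Thus, uniformly in $J$,
$$
\rho^{n(\alpha_++o(1))}\le\mu(J)\le\rho^{n(\alpha_--o(1))}.
$$
By (T1), there are boundedly many such $J$. They cover $K\cap B(x,\rho^n)$, and any one containing $x$ lies inside this closed ball. So $\mu(B(x,\rho^n))$ satisfies the same estimates, which proves (a).

### Step 2. Maps with a prescribed exponent

Call $\phi\in W$ an *$(\alpha,\varepsilon)$-map* if $\phi Q\subset U^\circ$ and
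$$
\rho^{(\alpha+\varepsilon)|\phi|}\mu(E)\le\mu(\phi E)\le\rho^{(\alpha-\varepsilon)|\phi|}\mu(E)\qquad(E\subset U). \tag{5}
$$
Such maps send $U$ into itself, so these inequalities multiply under composition.

*We claim that $(\alpha,\varepsilon)$-maps exist for every $\alpha\in[\alpha_-,\alpha_+]$ and every $\varepsilon>0$.*

Apply Lemma 2 to a descendant $J$ of $U$ of large level $n$ for which $\log\mu(J)/(n\log\rho)$ is close to $\alpha_-$. This gives an $(\alpha_-,\varepsilon/2)$-map $f$. In the same way we get an $(\alpha_+,\varepsilon/2)$-map $g$. For integers $a,b\ge1$, the map $f^ag^b$ is then a $(\gamma,\varepsilon/2)$-map, where
$$
\gamma=\frac{a|f|\,\alpha_-+b|g|\,\alpha_+}{a|f|+b|g|}.
$$
These values of $\gamma$ are dense in $[\alpha_-,\alpha_+]$, which proves the claim.

### Step 3. Proof of (b)

First consider any maps $\phi_1,\phi_2,\ldots\in W$ with $\phi_kQ\subset U^\circ$ and $|\phi_k|=o(k)$. Put $\Phi_k=\phi_1\cdots\phi_k$ and $n_k=|\Phi_k|$. Since $n_k\ge k$, we have $n_{k+1}/n_k\to1$.

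The cylinders $\Phi_kQ$ decrease to a point $x\in K$. This point is interior to the essential intervals $\Phi_kU$, whose levels tend to infinity. So $x$ is interior essential. With $\delta=\operatorname{dist}(U,\partial Q)>0$, we have
$$
B(x,\delta\rho^{n_{k+1}})\subset\Phi_{k+1}Q\subset\Phi_kU\subset B(x,\rho^{n_k}). \tag{6}
$$
Because $n_{k+1}/n_k\to1$, it follows that $\underline d(x)$ and $\overline d(x)$ are the lower and upper limits of
$$
e_k=\frac{\log\mu(\Phi_kU)}{n_k\log\rho}.
$$

Now let $\alpha_-\le\alpha\le\beta\le\alpha_+$. For each $\varepsilon=1,\frac12,\frac13,\dots$ choose a pair consisting of an $(\alpha,\varepsilon)$-map and a $(\beta,\varepsilon)$-map. List these pairs in order, repeating each so often that the maps in the $k$th entry have level $o(k)$.

Let $\phi_k$ be either map of the $k$th entry, and put $\gamma_k=\alpha$ or $\gamma_k=\beta$ accordingly. The errors $\varepsilon$ tend to zero along the list, so (5) gives
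$$
e_k=\frac{\gamma_1|\phi_1|+\dots+\gamma_k|\phi_k|}{|\phi_1|+\dots+|\phi_k|}+o(1).
$$
Choose $\gamma_k=\alpha$ until this weighted mean is within $1$ of $\alpha$. Then choose $\beta$ until it is within $\frac12$ of $\beta$, then $\alpha$ until it is within $\frac13$ of $\alpha$, and so on. The mean always lies in $[\alpha,\beta]$, so $\underline d(x)=\alpha$ and $\overline d(x)=\beta$.

### Step 4. Periodic points

Let $x$ be the fixed point of an $(\alpha,\varepsilon)$-map $\phi$, and take every $\phi_k=\phi$ in Step 3. Then $x$ is interior essential, and $\underline d(x)$ and $\overline d(x)$ lie in $[\alpha-\varepsilon,\alpha+\varepsilon]$.

These two numbers are equal. Indeed, (3) with $f=\phi^k$ and $E=\phi^lQ$ shows that the sequence $C_0\mu(\phi^kQ)$, $k\ge1$, is submultiplicative. By Fekete's lemma, $k^{-1}\log\mu(\phi^kQ)$ converges. Hence so does $e_k$, since $\phi^{k+1}Q\subset\phi^kU\subset\phi^kQ$.

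By Lemma 1 and (T2), $\phi$ matches the descendants of $U$ with those of $\phi U$, preserving types and the order of siblings. It also fixes $x$. So $x$ is periodic, with a period running from $\phi U$ to $\phi^2U$. Together with Step 2, this proves the first assertion of (c).

### Step 5. Positive periodic points

Assume the positive row property, and let $u_1,\dots,u_N$ be the neighbours of $U$. We construct a map that extends all of them.

Start with $\psi_0\in W$ such that $\psi_0Q\subset U^\circ$. Given $\psi_{i-1}$ extending $\psi_0$, the interval $\psi_{i-1}U$ is a descendant of $U$. So one of its neighbours, which we call $\psi_i$, extends $u_i$. By Lemma 1, $\psi_i$ also extends $\psi_{i-1}$. Thus $\psi=\psi_N$ extends every $u_i$, and $\psi Q\subset U^\circ$.

Let $\phi$ be an $(\alpha,\varepsilon)$-map. By (3) with $f=\psi$, the map $\chi=\psi\phi^k$ is an $(\alpha,2\varepsilon)$-map when $k$ is large. Since $\chi$ extends every $u_i$, every neighbour $\chi^2u_j$ of $\chi^2U$ extends every neighbour $\chi u_i$ of $\chi U$.

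By Step 4, the fixed point of $\chi$ is therefore an interior essential, positive, periodic point, with local dimension within $2\varepsilon$ of $\alpha$. This completes (c).

### Step 6. Proof of (d)

We use three standard facts, in which $A\subset K$ is a Borel set.

1. Under finite type, $0<H^s(K)<\infty$ [NW, Theorem 1.2].
2. If $H^s(A)<\infty$, then $r^{-s}H^s(A\cap B(x,r))\to0$ as $r\to0$, for $H^s$-almost every $x\notin A$ [M, Theorem 6.2].
3. If $\mu(A)>0$ and $a\le\underline d\le b$ on $A$, then $a\le\dim_HA\le b$ [Fa, Proposition 4.9].

Let $A=K\cap\bigcup_{f\in W}fU^\circ$. This set is open in $K$ and consists of truly essential points. It satisfies $fA\subset A$ for all $f\in W$.

Choose a word $w$ with $S_wQ\subset U^\circ$. The measure $\mu$ is the law of $\lim_nS_{\omega_1}\cdots S_{\omega_n}(0)$, where the letters $\omega_i$ are independent with distribution $(p_j)$. Almost surely $w$ occurs in $\omega$, and then the limit lies in $A$. So $\mu(A)=1$.

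Since $S_wK\subset A$, we have $H^s(A)>0$ and $\dim_HA=s$. Given $x\in K$ and $n$, choose $f\in W_n$ with $x\in fK$. Then $fA\subset A\cap B(x,\rho^n)$, so
$$H^s(A\cap B(x,\rho^n))\ge\rho^{ns}H^s(A).$$
By fact 2, the closed set $K\setminus A$ is $H^s$-null. Finally, (a) and fact 3 give $\alpha_-\le s\le\alpha_+$. $\square$

## 5. The same proof under weak separation

The shortness of the argument does not depend on working in a narrower setting than [FL] and [R]. To show this, we derive the interval statement under weak separation.

Let the $S_j$ now be arbitrary contracting similarities of $\mathbb R^d$, with $\operatorname{diam}K=1$. Write $r_\sigma$ or $r_f$ for contraction ratios. For $0<t<1$, let $\Lambda_t$ be the set of words $\sigma$ with $r_\sigma<t\le r_{\sigma^-}$, where $\sigma^-$ omits the last letter. Let $P_t(g)$ be the sum of $p_\sigma$ over the words $\sigma\in\Lambda_t$ with $S_\sigma=g$.

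The *neighbours* of an open ball $V$ of radius $t$ are the distinct maps $g=S_\sigma$, $\sigma\in\Lambda_t$, with $gK\cap V\ne\emptyset$. Formulas (1) and (2) hold with the weights $P_t$, and with $K$ in place of $Q$. The *weak separation condition* says that the number of neighbours is bounded. Assume it, let $U$ be a ball with the maximal number $N$ of neighbours, and put $A=K\cap\bigcup_{f\in W}fU$.

**Theorem B.** *We have $\mu(A)=1$, and there are real numbers $\alpha_-\le\alpha_+$ such that*
$$\{(\underline d(x),\overline d(x)):x\in A\}=\{(\alpha,\beta):\alpha_-\le\alpha\le\beta\le\alpha_+\}.$$
*The local dimensions at the points of $U$ fixed by contractions in $W$ are dense in $[\alpha_-,\alpha_+]$.*

*Proof.* The ball $fU$ has the $N$ neighbours $fu$, where $u$ is a neighbour of $U$, and hence it has no others. The computation in Lemma 1 gives
$$\mu(fE)\le C_0\,\mu(fK)\,\mu(E)\qquad(E\subset U).$$
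Together with (1), this shows that $f$ maps $K\cap U$ onto $K\cap fU$ and preserves $\underline d$ and $\overline d$.

Let $\alpha_-=\inf\underline d$ and $\alpha_+=\sup\overline d$, taken over $K\cap U$ or equivalently over $A$. These are finite, since $\mu(B(x,r_\sigma))\ge p_\sigma$ for $x\in S_\sigma K$.

Let $Q$ be a closed ball whose interior contains $K\cup\overline U$. Put $\rho=\max r_j$, and define $|f|$ by $r_f=\rho^{|f|}$. Define $(\alpha,\varepsilon)$-maps as in Step 2.

Fix $x\in K\cap U$, and let $V_t$ be the open ball of radius $t$ about $x$. Some neighbour $f$ of $V_t$ has $P_t(f)\ge\mu(V_t)/N$. It satisfies $r_f\asymp t$ and $fK\subset V_{2t}$, and also $fQ\subset U$ when $t$ is small. Therefore
$$
N^{-1}\mu(V_t)\,\mu(E)\le\mu(fE)\le C_0\,\mu(V_{2t})\,\mu(E)\qquad(E\subset U).
$$

Let $t\to0$ along a sequence on which $\log\mu(V_t)/\log t\to\underline d(x)$. The quantity $\log\mu(V_{2t})/\log t$ is no larger, and its lower limit is at least $\underline d(x)$. So it has the same limit. Symmetrically, along a sequence on which the second quantity tends to $\overline d(x)$, so does the first.

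Thus $(\underline d(x),\varepsilon)$-maps and $(\overline d(x),\varepsilon)$-maps exist for every $\varepsilon>0$. Varying $x$, we obtain $(\alpha_\pm,\varepsilon)$-maps for every $\varepsilon>0$.

The averaging in Step 2 and the local dimension computations in Steps 3 and 4 now apply. The only change is that the last radius in (6) is multiplied by $\operatorname{diam}Q$. Finally, $\mu(A)=1$ as in Step 6. $\square$
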